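\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Op}{\mathcal{O}_p}
\newcommand{\LF}{\mathcal{L}_F}
\newcommand{\LFt}{\mathcal{L}_{\widetilde F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fq}{\mathfrak{q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\newtheorem*{mainthm}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notations}

\title{Model-completeness for $p$-adic analytic structures\\ through finite algebras}
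\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \cite{Mar}, N. Mariaule shows that the ring of $p$-adic integers is strongly model-complete when expanded by a family of restricted analytic functions and their decomposition functions, provided the terms are closed under derivation. We give a short proof of this theorem, which evaluates power series in finite free algebras and constructs no Weierstrass system. Next, we show that the proof is effective if numbers of isolated solutions can be bounded effectively. Finally, we show that the effective version stated in \cite{Mar}, which assumes Weierstrass bounds instead, is false.
\end{abstract}

\section{Introduction}

Let $F$ be a family of restricted analytic functions, that is, of power series over $\Zp$ whose coefficients tend to $0$. Let $\LF$ consist of the language of rings, predicates $P_k$ for the $k$th powers, and a symbol for each member of $F$. When $F$ contains all restricted analytic functions, J. Denef and L. van den Dries \cite{DD} eliminate quantifiers with the help of a division symbol. They use Weierstrass preparation, under which a smaller family need not be closed.

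For the real restricted exponential and sine, van den Dries \cite{vdD88} overcame this by defining the Weierstrass data existentially from complex roots. A. Macintyre adapted the method to the $p$-adic exponential (see \cite{Mar}), and L. Lipshitz and Z. Robinson \cite{LR} gave a rigid analytic counterpart. N. Mariaule treated a general $F$ after adding its \emph{decomposition functions}, which describe $F$ on finite extensions of $\Qp$. Our main purpose is a short proof of his first main theorem \cite[Theorem 5.2]{Mar}:

\begin{mainthm}
Let $F$ be any family of restricted analytic functions such that the derivatives of $\LF$-terms are $\LF$-terms, and let $\widetilde F$ be $F$ together with its decomposition functions. Then $\Zp$ is strongly model-complete in $\LFt$.
\end{mainthm}

The proof in \cite{Mar}, the only one known to us, has three main steps. It builds the Weierstrass system generated by $F$. It proves the strong Noetherian property inside this system, following \cite{CL}. It then defines all members of the system and all their derivatives, with a case distinction on multiplicities of roots.

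We keep the elimination scheme of \cite{DD} and the idea of interpolating at roots from \cite{vdD88}, but two observations replace those three steps. First, we evaluate series in all finite free $\Zp$-algebras $B$, in the manner of Weil restriction. The Weierstrass polynomial of $f$ is then the only monic $P$ of the right degree for which $f$ vanishes in $B[T]/(P)$, and this is again such an algebra. Second, we ask that a family of series be definable and, separately, that it lie in some analytic family. The latter never appears in a formula, so ordinary Noetherianity is enough. The whole proof occupies Sections \ref{prelim}--\ref{smc}.

The second main theorem of \cite{Mar}, Theorem 8.1, asserts that the model-completeness is effective if terms are overconvergent and have computable extended Weierstrass bounds. We do not reprove that statement, because it is false: Theorem \ref{counter} is a counterexample. The error lies in the bound on numbers of solutions in \cite[Section 7]{Mar}. If a bound of this kind is assumed instead, our proof is effective (Theorem \ref{effective}). We do not verify this assumption for the $p$-adic exponential, so the effective statement of \cite[Section 9]{Mar} is not recovered here.

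\begin{notation}
We write $v$ for the valuation, $\Op$ for the valuation ring of $\mathbb{C}_p$, and $\Zp\{X\}$ for the ring of restricted power series. Letters such as $X,Y,x,y$ usually stand for tuples. If $Y=(Y_1,\dots,Y_n)$, then $Y'=(Y_1,\dots,Y_{n-1})$. \emph{Semialgebraic} means definable without parameters in the ring $\Zp$.
\end{notation}

\section{Decomposition functions and strongly definable maps}\label{prelim}

We use the following classical results.

\begin{fact}\label{facts}\leavevmode
\begin{enumerate}[(1)]
\item \cite{Mac} Every semialgebraic set is a Boolean combination of conditions $R(x)=0$ and $P_k(R(x))$ with $R\in\Z[X]$.
\item \cite{vdD84} Every semialgebraic subset of $\Zp^{m+k}$ contains the graph of a semialgebraic map defined on its projection to $\Zp^m$.
\item \cite{DD} The ring $\Zp\{Y\}$ is Noetherian. Suppose that $f\in\Zp\{Y\}$ reduces modulo $p$ to a nonzero constant times a polynomial monic of degree $e$ in $Y_n$. Then $f$ is a unit times a monic element of $\Zp\{Y'\}[Y_n]$ of degree $e$.
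\end{enumerate}
\end{fact}

As in \cite{Mar}, fix for each $n$ a finite Galois extension $\Qp(\beta_n)$ such that $V_n=\Zp[\beta_n]$ contains the valuation ring of every extension of degree $n$. Here $\beta_n$ is integral over $\Zp$, and its minimal polynomial over $\Qp$ has rational coefficients. The \emph{decomposition functions} of $f\in F$ are the restricted series $c_{i,f,n}$ given by
\[
f\Big(\sum_j Y^{(j)}\beta_n^j\Big)=\sum_i c_{i,f,n}(Y^{(0)},Y^{(1)},\dots)\,\beta_n^i ,
\qquad 0\le i,j<[\Qp(\beta_n):\Qp].
\]
We identify $V_n$ with a power of $\Zp$ through the basis $(\beta_n^i)$. Its ring operations are then semialgebraic. From now on, derivatives of $\LF$-terms are assumed to be $\LF$-terms.

A set is \emph{strongly definable} if it is defined by a formula $\exists z\,\Phi(x,z)$, where $\Phi$ is a quantifier-free $\LFt$-formula and each $x$ has at most one witness $z$. \emph{Strong model-completeness} means that every set definable without parameters is strongly definable. A map $\Zp^m\to\Zp^k$ is strongly definable if its graph is. Maps given on a semialgebraic set are extended by $0$. We have three closure properties.
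\begin{enumerate}[(S1)]
\item Members of $\widetilde F$ are strongly definable. So are semialgebraic maps, by Fact \ref{facts}(1).
\item Tuples and compositions of strongly definable maps are strongly definable. In particular, we may make definitions by cases on conditions $h(x)\in S$, with $h$ strongly definable and $S$ semialgebraic.
\item For such $h$ and $S$, suppose that each $x$ admits exactly one $y$ with $h(x,y)\in S$. Then $x\mapsto y$ is strongly definable.
\end{enumerate}
For (S2) and (S3), take the intermediate values as additional witnesses; they are unique.

\section{Admissible families and Weierstrass preparation}\label{families}

An \emph{algebra of rank $r$} is a commutative unital $\Zp$-algebra $B$ with underlying module $\Zp^r$. We code it by its structure constants and its unit element, so these algebras form a semialgebraic set. A restricted series can be evaluated at any tuple from $B$. The algebras $B\otimes V_n$, and $B[T]/(P)$ for monic $P$, have codes that depend semialgebraically on $B$ and $P$.

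\begin{definition}
A family $(f_x)_{x\in\Zp^m}$ of elements of $\Zp\{Y_1,\dots,Y_n\}$ is \emph{admissible} if it has the following two properties.
\begin{enumerate}[(a)]
\item For each $r$, the map $(x,B,y)\mapsto f_x(y)\in B$ is strongly definable, where $B$ has rank $r$ and $y\in B^n$.
\item It is \emph{bounded}: there is $G\in\Zp\{U,Y\}$ such that every $f_x$ equals $G(u,Y)$ for some tuple $u$ from $\Zp$.
\end{enumerate}
\end{definition}

Nothing is required of $G$, or of the dependence of $u$ on $x$. Admissibility is preserved by ring operations and by substituting integer polynomials for the $Y_i$. A finite union of bounded sets of series is bounded: use $\sum_j T_jG_j$ with new parameters $T_j$.

\begin{lemma}\label{terms}
For every $\LFt$-term $t(X,Y)$, the family $t(x,Y)$ is admissible.
\end{lemma}

\begin{proof}
Boundedness is clear. By (S2), it suffices to show that $(B,y)\mapsto f(y)$ is strongly definable for $f\in\widetilde F$. A decomposition function of $f\in F$ is evaluated in $B$ by evaluating $f$ in some $B\otimes V_k$ and taking a coordinate. So assume that $f\in F$.

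Let $\chi_i\in\Zp[T]$ be the characteristic polynomial of multiplication by $y_i$ on $B$. It splits over $V=V_{r!}$, since an extension of degree at most $r$ lies in one of degree $r!$. By Fact \ref{facts}(2), we can choose a factorization $\chi_i=\prod_{j=1}^r(T-\alpha_{ij})$ semialgebraically in $(B,y)$.

Consider the polynomials $R\in V[Y]$, of degree less than $r^2$ in each variable, such that
\begin{equation}\label{hermite}
\partial^IR(\alpha)=\partial^If(\alpha)\quad\text{for all }\alpha=(\alpha_{1j_1},\dots,\alpha_{nj_n})\text{ and }I\in\{0,\dots,r-1\}^n .
\end{equation}
The right-hand sides are strongly definable functions of $(B,y)$. Indeed, $\partial^If$ is an $\LF$-term, and the decomposition functions compute the members of $F$ on $V$.

One such $R$ is the remainder of $f$ modulo $\chi_1(Y_1)^r,\dots,\chi_n(Y_n)^r$. For any such $R$, the remainder of $f-R$ modulo $\chi_1(Y_1),\dots,\chi_n(Y_n)$ is zero, by uniqueness in Hermite interpolation applied one variable at a time. Since $\chi_i(y_i)=0$, we get $f(y)=R(y)$ in $B\otimes V$.

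Thus $f(y)$ is the only $z\in B$ that equals $R(y)$ for some $R$ satisfying \eqref{hermite}. This condition is semialgebraic in $B,y,z$, the $\alpha_{ij}$ and the values $\partial^If(\alpha)$, so (S3) applies.
\end{proof}

For nonzero $f\in\Zp\{Y\}$, divide $f$ by a coefficient of least valuation and reduce modulo $p$. Let $\delta(f)$ be the total degree of the resulting polynomial, and put $\delta(0)=0$. The next lemma is the normalization argument of \cite{DD}.

\begin{lemma}\label{normalize}
Let $(f_x)$ be bounded. There is $H\in\Zp\{A,Y\}$ such that each nonzero $f_x$ equals $cH(a,Y)$, where $a$ is a tuple from $\Zp$ and $c$ is a coefficient of $f_x$ of least valuation. In particular, $\delta(f_x)$ is at most the degree of $H$ modulo $p$.
\end{lemma}

\begin{proof}
Write $G=\sum_I a_I(U)Y^I$. The ideal of $\Zp\{U\}$ generated by the $a_I$ is generated by finitely many of them, say the $a_J$ with $J\in\mathcal J$. Since $a_I\to0$, the Artin--Rees lemma gives $a_I=\sum_{J\in\mathcal J}b_{IJ}a_J$ with $b_{IJ}\to0$. Hence $G=\sum_{J\in\mathcal J}a_JG_J$ with $G_J\in\Zp\{U,Y\}$.

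Put $H=\sum_J W_JG_J$ and $A=(U,W)$. If $f_x=G(u,Y)\ne0$, let $c$ be an $a_J(u)$ of least valuation, and give $W_J$ the value $a_J(u)/c$.
\end{proof}

\begin{prop}\label{prep}
Let $(f_x)$ be admissible in $n\ge1$ variables, and let $d>\delta(f_x)$ for all $x$. Put
\[
\tau(Y)=(Y_1+Y_n^{d},\dots,Y_{n-1}+Y_n^{d^{n-1}},Y_n).
\]
Then $f_x\circ\tau=w_xP_x$, where $w_x$ is an element of $\Zp$ times a unit of $\Zp\{Y\}$, and $P_x\in\Zp\{Y'\}[Y_n]$ is monic of degree $e(x)<d^n$. Moreover, $(w_x)$ and the families of coefficients of $P_x$ are admissible.
\end{prop}

\begin{proof}
Write $g_x=f_x\circ\tau$. If $f_x=0$, take $w_x=0$ and $P_x=1$.

\emph{Existence and boundedness.} Let $f_x=cH(a,Y)$ as in Lemma \ref{normalize}. The substitution $\tau$ turns the monomials of degree less than $d$ into polynomials monic in $Y_n$, of pairwise distinct degrees less than $d^n$. So $H(a,\tau(Y))$ satisfies the hypothesis of Fact \ref{facts}(3). Let $a_0\equiv a \pmod p$ have entries in $\{0,\dots,p-1\}$. The series $H(a_0+pA,\tau(Y))$ has the same reduction, so we can prepare it in $\Zp\{A,Y\}$. Setting $A=(a-a_0)/p$ and multiplying by $c$ gives $w_x$ and $P_x$. Only finitely many $a_0$ occur, so the resulting families are bounded.

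\emph{Definability.} Evaluating in $\Zp[T]/(T^{d^n})$ gives the first $d^n$ coefficients of $g_x(0,T)$. They all vanish exactly when $f_x=0$. Otherwise, $e(x)$ is the last index at which their valuation is least. Hence we may argue by cases on $e=e(x)$.

Fix $B$ and $y'\in B^{n-1}$. We claim that $P_x(y',T)$ is the only monic $P\in B[T]$ of degree $e$ such that
\begin{equation}\label{defP}
g_x(y',T)=0\quad\text{in }B[T]/(P).
\end{equation}
This is trivial if $e=0$. Otherwise, $w_x(y',T)$ is a nonzero scalar times a unit in the torsion-free algebra $B[T]/(P)$. So \eqref{defP} says that $P$ divides $P_x(y',T)$, and both are monic of degree $e$. This proves the claim. By (a) for $(g_x)$ and (S3), the coefficients of $P_x$ satisfy (a).

Finally, for this $P$ and any $t\in B$,
\begin{equation}\label{defw}
g_x(y',T)=w_x(y',t)\,P(T)\quad\text{in }B[T]/\big((T-t)P\big),
\end{equation}
because $T-t$ divides $w_x(y',T)-w_x(y',t)$. So $w_x(y',t)$ is the coefficient of $T^e$ in the left-hand side, and $(w_x)$ satisfies (a).
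\end{proof}

\section{Strong model-completeness}\label{smc}

\begin{prop}\label{elim}
Let $(f^1_x),\dots,(f^s_x)$ be admissible families in $n$ variables, and let $S\subseteq\Zp^s$ be semialgebraic. Then the set
\[
\{x\mid \exists y\in\Zp^n\ (f^1_x(y),\dots,f^s_x(y))\in S\}
\]
has a strongly definable characteristic function.
\end{prop}

\begin{proof}
We use induction on $n$. For $n=0$, apply (S2).

Let $n\ge1$. By Fact \ref{facts}(1), after replacing the $f^i$ by polynomials in them, we may assume that $S$ is a Boolean combination of conditions $z_i=0$ and $P_k(z_i)$. Choose $N\geq1$ such that $1+p^N\Zp$ consists of $k$th powers for each $k$ that occurs. Then $S$ is invariant under multiplication of coordinates by elements of $1+p^N\Zp$.

By Lemma \ref{normalize}, we can apply Proposition \ref{prep} to all the $f^i$ with one $d$. Since $\tau$ permutes $\Zp^n$, we may assume that $f^i_x=w^i_xP^i_x$. If $t\equiv j\pmod{p^N}$, then $w^i_x(y',t)\in w^i_x(y',j)(1+p^N\Zp)$. So the condition on $x$ says that some $y'\in\Zp^{n-1}$ satisfies
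\[
\bigvee_{0\le j<p^N}\exists t\ \Big(t\equiv j \ (\mathrm{mod}\ p^N)\ \wedge\ \big(w^i_x(y',j)\,P^i_x(y',t)\big)_{i\le s}\in S\Big).
\]
This is a semialgebraic condition on the $w^i_x(y',j)$ and the coefficients of the $P^i_x(y',T)$. These are the values at $y'$ of admissible families in $n-1$ variables, so the inductive hypothesis applies.
\end{proof}

\begin{theorem}\label{main}
Let $F$ be any family of restricted analytic functions such that the derivatives of $\LF$-terms are $\LF$-terms, and let $\widetilde F$ be $F$ together with its decomposition functions. Then $\Zp$ is strongly model-complete in $\LFt$.
\end{theorem}

\begin{proof}
By Lemma \ref{terms} and Proposition \ref{elim}, every existentially definable set has a strongly definable characteristic function $\chi$. The conditions $\chi(x)=1$ and $\chi(x)=0$ show that the set and its complement are strongly definable. In particular, existentially definable sets are closed under complement. By induction on formulas, every definable set is therefore existentially definable, and hence strongly definable.
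\end{proof}

\section{Effective model-completeness}

Following \cite{Mar}, we call $F$ \emph{effective} if its symbols are numbered and the derivatives of a term can be computed as terms. The minimal polynomials of the $\beta_n$ are taken to be computable. The next hypothesis plays the role that Khovanskii's bounds play in the real case \cite{MW}.

\begin{definition}
The family $F$ has an \emph{effective counting bound} if, from any finite system $\Sigma(U,Z_1,\dots,Z_n)$ of equations between $\LF$-terms, one can compute a bound on the number of isolated solutions of $\Sigma(u,Z)$ in $\Op^n$ that is valid for all tuples $u$ from $\Op$.
\end{definition}

\begin{theorem}\label{effective}
Let $F$ be effective, with an effective counting bound. Then there is an algorithm that turns each $\LFt$-formula into an equivalent existential formula with unique witnesses.
\end{theorem}

\begin{proof}
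We present an admissible family by an algorithm that returns, for each $r$, a formula as in (a). The theory of the ring $\Zp$ is decidable \cite{AK}, so the formulas given by Fact \ref{facts}(1) and (2) can be found by search. Hence the proof of Theorem \ref{main} is effective except for the choice of $d$ in Proposition \ref{prep}. We must compute a bound on $\delta(f_x)$ for each family that occurs.

For each such family and each $r$, we can compute finitely many systems of $\LF$-equations with the following property. For every $x$, the graph of $(B,y)\mapsto f_x(y)$ on $\Op$-algebras of rank $r$ is a projection of the solution set in $\Op$ of one of these systems, for suitable parameters. Indeed, the characterizations \eqref{hermite}, \eqref{defP} and \eqref{defw} are equations, and their proofs remain valid over $\Op$. In Lemma \ref{terms} we take the $\alpha_{ij}$ and the coefficients of $R$ as extra unknowns. In Proposition \ref{prep} we use separate systems for each value of $e$. Compositions only add unknowns.

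Let $k=\delta(f_x)\ge1$, and let $c$ be a coefficient of $f_x$ of least valuation. The residue field of $\Op$ is infinite, so for some $a\in\Op^n$ the series $f_x(aT)/c$ has reduction of degree $k$. If $b\in\Op$ is not one of its finitely many critical values, then $f_x(aT)=cb$ has exactly $k$ solutions in $\Op$. Taking $r=1$, we obtain a system $\Sigma$ from a computable finite list, and parameters, such that the unknown $T$ takes exactly $k$ values on the solution set $W\subseteq\Op^l$.

These values split $W$ into disjoint analytic sets $W_1,\dots,W_k$. By Noether normalization \cite[6.1.2]{BGR}, there are coordinates in which each $W_i$ projects onto the first $\dim W_i$ coordinates with finite fibres. As the residue field is infinite, one linear change of coordinates achieves this for all $i$. So each $W_i$ contains an isolated solution of one of the $l+1$ systems obtained by adding $0,1,\dots,l$ linear equations to $\Sigma$. Treating the coefficients of these equations as parameters, the counting bound gives a computable bound on $k$.
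\end{proof}

\section{Weierstrass bounds do not suffice}

Let $f=\sum a_I(X)Y^I$. In \cite{Mar}, a \emph{Weierstrass bound} for $f$ is an integer $d$ such that $a_I=\sum_{|J|<d}b_{IJ}a_J$ whenever $|I|\ge d$. Here the $b_{IJ}$ lie in the Weierstrass system generated by the terms, have Gauss norm less than $1$, and tend to $0$. The bound is \emph{extended} if such relations also hold for $f(X/t,Y/t)$ for all $t\in\Op$ of small enough positive valuation. The following theorem contradicts \cite[Theorem 8.1]{Mar}.

\begin{theorem}\label{counter}
There is an effective family $F$ of polynomials over $\Zp$ such that an extended Weierstrass bound can be computed from each $\LFt$-term, but no algorithm turns each $\LFt$-sentence into an equivalent existential sentence.
\end{theorem}

\begin{remark}
The faulty step in \cite{Mar} is Theorem 7.12. The system
\[
Y-X=0,\qquad Y-X+p(X^M-1)=0
\]
has exactly $M$ solutions, all with unit coordinates. Near the unit polydisc its tropicalizations are those of the lines $Y-X$ and $Y-X-p$, so that theorem would give $M\le1$.
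\end{remark}

In this section $x,y$ are single variables and $q=xy-1$. A polynomial has \emph{size $L$} if its degree in each of $x,y$ is less than $L$. We shall use polynomials $qu+\varepsilon h$, whose zeros on the hyperbola $q=0$ are those of $h$. The hyperbola has no polynomial parametrization. We shall deduce that, for generic $u,h$ and small $\varepsilon$, Weierstrass bounds can be chosen independently of $h$.

\subsection*{Bounds for polynomials}

Let $O$ be the valuation ring of $\Qp^{alg}$, and let $\Lambda$ be $O[X]$ localized at $1+pO[X]$. For a polynomial $f=\sum a_I(X)Y^I$, let $\fa(f)$ be the ideal of $\Lambda$ generated by the $a_I$. Say that $d$ \emph{bounds} $f$ if $a_I\in p\fa(f)$ for all $|I|\ge d$. This holds if $d>\deg_Yf$. It persists when $d$ increases, and when polynomials over $O$ are substituted for $X$.

If $d$ bounds a term $f\in\Zp[X,Y]$, then $d$ is an extended Weierstrass bound. Indeed, Nakayama's lemma gives, for $|I|\ge d$,
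\[
(1+pc)a_I=p\sum_{|J|<d}c_Ja_J\qquad(c,c_J\in O[X]).
\]
These equations are linear in the coefficients of $c$ and the $c_J$. Applying a $\Zp$-linear retraction, we may take those coefficients in $\Zp$. By density, we may also take them in the field generated by the coefficients of $f$. Then $b_{IJ}=pc_J/(1+pc)$ lies in the Weierstrass system generated by the terms, which is closed under inverting units and exact division by its constants. Only finitely many $b_{IJ}$ are needed. They are overconvergent, so $t^{|J|-|I|}b_{IJ}(X/t)$ has norm less than $1$ for small $v(t)$.

\subsection*{Terms in one unknown polynomial}

A \emph{$g$-term} $G(X,Y)$ is built from ring operations, constants in $\Z_{(p)}$, a symbol $g(x,y)$, its partial derivatives and their decomposition functions. Write $G_g$ for its value at a polynomial $g$.

By inverting a Vandermonde matrix, a decomposition function of $f$ is a $\Q^{alg}$-linear combination of the values of $f$ at conjugate points. So $G_g$ is computed by polynomial operations over $\Q^{alg}$ and by successive evaluations of derivatives of $g$, of order at most some $\kappa$, at finitely many \emph{evaluation points}. We may assume that there is at least one such point. Let $\ell$ be the total number of their coordinates.

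These coordinates and $G_g$ are polynomials in $X$, $Y$ and the coefficients of $g$, with $p$-integral algebraic coefficients. The computation makes sense in any $\Q^{alg}$-algebra. By induction on the evaluations:
\begin{enumerate}
\item[(L)] If all derivatives of $g-\tilde g$ of order at most $\kappa$ vanish at the evaluation points of $g$, then $\tilde g$ has the same evaluation points and $G_{\tilde g}=G_g$.
\end{enumerate}

Let $\Pi(T)$ be monic of degree $\ell$ with indeterminate coefficients $\pi$. Put $J_D=(\Pi(x)^D,\Pi(y)^D)$, where $D>\kappa$. Derivatives of order at most $\kappa$ map $J_D$ into $J_{D-\kappa}$. So (L) gives the following, for polynomials whose coefficients do not involve $Y$.
\begin{enumerate}
\item[(C)] Suppose that $g-\tilde g\in J_D$, and that $\Pi$ vanishes at the coordinates of the evaluation points of $g$ at $Y=0$. Then $g$ and $\tilde g$ have the same evaluation points and the same value of $G$ modulo $(Y)^{D-\kappa}$.
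\end{enumerate}

Every polynomial has a unique expansion $\sum\Pi(x)^j\Pi(y)^k\rho_{jk}$ with $\rho_{jk}$ of size $\ell$. Call the coefficients of the $\rho_{jk}$ its \emph{digits}. Let $u_D,h_D$ be such expansions with $j,k<D$ and indeterminate digits, and put $g_D=qu_D+\varepsilon h_D$. Let $S_D$ be the polynomial ring over $\Q^{alg}$ in these digits and in $X,\pi,\varepsilon$. Let $m$ be the number of variables $X,\pi,\varepsilon$. We define two ideals of $S_D$.
\begin{itemize}
\item $\fb_D$ is generated by the coefficients of $Y^I$ in $G_{g_D}$ for $|I|<D-\kappa$, and by the $\Pi(c)$, where $c$ is a coordinate of an evaluation point of $g_D$ at $Y=0$.
\item $\fc_D$ is generated by the coefficients of $G_{g_D+Q}$, viewed as a polynomial in $Y$ and the coefficients of $Q_1,Q_2$. Here $Q=\Pi(x)^DQ_1+\Pi(y)^DQ_2$, and $Q_1,Q_2$ have size $(\kappa+1)\ell$ and indeterminate coefficients.
\end{itemize}
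For $D\le D'$, applying (C) over $S_{D'}/\fb_{D'}$ shows that $\fb_D\subseteq\fb_{D'}$.

\begin{lemma}\label{height}
From $G$ one can compute $D$ such that no prime of height at most $m$ contains $(\fb_D:\fc_D)$.
\end{lemma}

\begin{proof}
The property is decidable by Gr\"obner bases, so we only need to show that $D$ exists.

\emph{Step 1. There is $D_0$ such that, for all $D\ge D_0$, the ideals $\fb_D$ and $\fb_{D_0}S_D$ agree locally at every prime of height at most $m$.}

Suppose inductively that $D_0$ works for heights less than $j$. A prime of height $j$ at which the ideals differ is minimal in the support of $\fb_D/\fb_{D_0}S_D$. So it is associated to $\fb_{D_0}S_D$, and equals $\fq S_D$ for one of the finitely many associated primes $\fq$ of $\fb_{D_0}$.

Adjoining variables preserves lengths at extended primes. Hence the length of $\fb_D/\fb_{D_0}S_D$ at $\fq S_D$ is nondecreasing in $D$, and is at most the length of the $\fq$-power torsion of $(S_{D_0}/\fb_{D_0})_\fq$. These finitely many lengths therefore stabilize, and a larger $D_0$ works for height $j$.

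\emph{Step 2. If $\mathfrak P$ is a primary component of $\fb_{D_0}$ of height at most $m$, then $\fc_D\subseteq\mathfrak PS_D$ for large $D$.}

Put $A=S_{D_0}/\mathfrak P$. By Step 1, $\fb_D\subseteq\mathfrak PS_D$ for all $D\geq D_0$. So any given coefficient of $G_{g_D}$ vanishes modulo $\mathfrak P$ for large $D$. Setting the higher digits to $0$, we see that it vanishes for all $D\ge D_0$. Specializing the digits gives, over every $A[Y]$-algebra,
\begin{equation}\label{vanish}
G_{g_{D_0}+qR_1+\varepsilon R_2}=0\qquad\text{for all }R_1,R_2\in J_{D_0}.
\end{equation}

The nilradical $\mathfrak n$ of $A$ is prime, and $\mathfrak n^\nu=0$ for some $\nu$. Take $D\ge D_0+\nu+\kappa$, and let $g=g_D+Q$ with $Q$ as in the definition of $\fc_D$. We work in the polynomial ring over $A$ in $Y$, the new digits and the coefficients of $Q_1,Q_2$. Its zero divisors are nilpotent, so it embeds in the ring obtained by inverting all non-nilpotent elements.

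Let $z$ be an evaluation point of $g$, and suppose that $q(z)$ is nilpotent. Modulo $\mathfrak n$, the two coordinates of $z$ are polynomials over a domain with product $1$, so they do not depend on $Y$. By (C), $\Pi$ vanishes at their values at $Y=0$. Hence $\Pi$ vanishes at both coordinates modulo $\mathfrak n$. Since $D-\kappa\ge\nu$, all derivatives of $Q$ of order at most $\kappa$ vanish at $z$.

At the remaining evaluation points, $q(z)$ is invertible. Let $\omega$ be the product of the $(1-q/q(z))^{\kappa+1}$ over these points. The derivatives of $\omega Q$ of order at most $\kappa$ vanish at every evaluation point, so $G_g=G_{g_D+(1-\omega)Q}$ by (L). Since $q$ divides $1-\omega$, this is $0$ by \eqref{vanish}. Step 2 follows.

Thus, for large $D$, we have $\fc_D\subseteq\fb_{D_0}S_D\subseteq\fb_D$ locally at every prime of height at most $m$.
\end{proof}

With this $D$, put $E(G)=D\ell$. Let $G'$ be the $g$-term obtained from $G$ by replacing $g$ with $g+\rho$, where $\rho$ has size $E(G)$ and its coefficients are new variables added to $X$. Call a pair $u,h\in\Zp[x,y]$ \emph{generic of size $L$} if both have size $L$ and their $2L^2$ coefficients are algebraically independent over $\Q$.

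\begin{lemma}\label{stable}
Let $(u,h)$ be generic of size $L\ge E(G)$. There is $N$ with the following property. If $u',h'\in\Zp[x,y]$ and $\varepsilon\in\Zp$ satisfy $(u',h',\varepsilon)\equiv(u,h,0)\pmod{p^N}$, then every integer that bounds $G'_{qu}$ also bounds $G_{qu'+\varepsilon h'}$.
\end{lemma}

\begin{proof}
Let $\iota:S_D\to\Qp^{alg}[X,\pi,\varepsilon]$ send the digits to those of $u$ and $h$. Compose $\iota$ with evaluation at any point of $(\Qp^{alg})^m$. The $2(D\ell)^2$ coefficients of $u,h$ at monomials of size $D\ell$ are polynomials in the image of $S_D$ and the remaining coefficients. So the image has transcendence degree at least $2(D\ell)^2$, which is the number of digits in $S_D$. The kernel therefore has height at most $m$.

By Lemma \ref{height} and the Nullstellensatz, there is an identity
\[
\sum e_i\,\iota(s_i)=p^n,\qquad s_i\in(\fb_D:\fc_D),\quad e_i\in O[X,\pi,\varepsilon].
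\]
Let $\gamma$ range over the given generators of $\fc_D$. After multiplying by a power of $p$, we may assume that the $s_i$ are $p$-integral, and that each $s_i\gamma$ is a $p$-integral combination of the given generators of $\fb_D$. Take $N=n+1$.

Put $g=qu'+\varepsilon h'$. Specialize $\Pi$ to $\prod(T-c)$, where $c\in O[X]$ runs over the coordinates of the evaluation points of $g$ at $Y=0$. Specialize the digits to those of $u'$ and $h'$. Then $g=g_D+Q$ with $Q=\Pi(x)^DQ_1+\Pi(y)^DQ_2$, for some $Q_1,Q_2$ over $O[X]$. By (C), each generator of $\fb_D$ becomes $0$ or a coefficient of $G_g$. Also, $\sum e_is_i$ becomes an element of $p^n(1+pO[X])$. Hence
\begin{equation}\label{content}
p^n\gamma\in\fa(G_g)\qquad\text{for all }\gamma .
\end{equation}

Let $\rho$ be the remainder of $g-qu$ modulo $J_D$, and put $\tilde g=qu+\rho$. Since $p^N$ divides $g-qu$, we have $g-\tilde g\in p^NJ_D$. So $\tilde g=g_D+\tilde Q$, where $\tilde Q_i\equiv Q_i\pmod{p^N}$.

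Let $\Theta=\prod(T-c)^{\kappa+1}$, where $c\in O[X,Y]$ now runs over the coordinates of the evaluation points of $g$. By (L), reducing the $Q_i$ modulo $\Theta(x),\Theta(y)$ does not change $G_g$. The remainders have size $(\kappa+1)\ell$. Thus $G_g=\sum_\gamma\gamma M_\gamma$, where $M_\gamma$ is a monomial in $Y$ and the coefficients of the remainders. Likewise, $G_{\tilde g}=\sum_\gamma\gamma\tilde M_\gamma$. The evaluation points of $g$ and $\tilde g$ are congruent modulo $p^N$, so $M_\gamma\equiv\tilde M_\gamma\pmod{p^N}$.

By \eqref{content}, the coefficients of $G_g$ and $G_{\tilde g}$ are congruent modulo $p\fa(G_g)$. In particular $\fa(G_{\tilde g})\subseteq\fa(G_g)$, and any bound for $G_{\tilde g}$ bounds $G_g$. Finally, $G_{\tilde g}$ is obtained from $G'_{qu}$ by substituting polynomials for the new variables.
\end{proof}

\subsection*{Construction of the family}

\begin{proof}[Proof of Theorem \ref{counter}]
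Enumerate the $g$-terms, with all partitions $(X,Y)$ of their variables, as $G_1,G_2,\dots$. Compute an increasing sequence $L_j\ge\max(2,E(G_j),E(G_j'))$. Compute also $d_j$ exceeding the degree in $Y$ of $(G_j'')_g$, and hence of $(G_j)_g$, for all $g$ of size $L_j+1$. Let
\[
\mathcal G=\{g\in\Zp[x,y]\mid d_j\text{ bounds }(G_j)_g\text{ for all }j\}.
\]
Note that $0\in\mathcal G$.

Choose successively generic pairs $(u_s,h_s)$ of size $L_s$ such that
\[
h_s\equiv p^s\ (\mathrm{mod}\ p^{s+1}),\qquad u_s\equiv u_j\ (\mathrm{mod}\ p^{N_j})\quad\text{for }j<s,
\]
where $N_j$ is given by Lemma \ref{stable} for $G_j'$ and $(u_j,h_j)$. This is possible because generic pairs are dense. Since $d_j$ bounds $(G_j'')_{qu_j}$, the lemma with $\varepsilon=0$ shows that $d_j$ bounds $(G'_j)_{qu_s}$ for all $s\ge j$. Applying the lemma to $G_j$ for $j\le s$, and using degrees for $j>s$, we obtain:
\begin{enumerate}
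\item[($*$)] If $(u_s,h)$ is generic of size $L_s$, then $qu_s+\varepsilon h'\in\mathcal G$ for all sufficiently small $\varepsilon$ and all $h'$ of size $L_s$ sufficiently close to $h$.
\end{enumerate}

\begin{claim}
Let $\psi$ be an existential sentence in which all function symbols other than those attached to $g$ have been interpreted. Let $\theta(g)$ be the sentence $\forall x\forall y\,(xy=1\to g(x,y)\ne0)$. Then $\psi$ and $\theta(g)$ have different truth values for some $g\in\mathcal G$.
\end{claim}

Given witnesses, $\psi$ evaluates derivatives of $g$ of order at most some $\kappa$ at boundedly many points, with coordinates in fixed rings $V_n$. Let $P(x)$ be the product of the $(\kappa+1)$th powers of the characteristic polynomials of their first coordinates. It is monic over $\Zp$, and its degree $\mu$ depends only on $\psi$. By (L), if the witnesses work for $g$, they work for $g+\lambda P$ for all $\lambda\in\Zp$.

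Choose $s$ such that $L_s>\mu$ and every monic polynomial of degree $\mu$ over $\Zp$ takes a value of valuation at most $s$ on $\Zp^\times$. This is possible by compactness. The polynomial $qu_s+p^\nu h_s$ satisfies $\theta$, and lies in $\mathcal G$ for large $\nu$ by ($*$). So we are done unless it satisfies $\psi$ for all large $\nu$. In that case let $P_\nu$ be the corresponding polynomials, and pass to a subsequence converging to some $P$.

The rational function $-h_s(x,1/x)/P(x)$ has a pole at $0$, so it is not constant. By the choice of $s$, it maps some nonempty open subset of $\Zp^\times$ into $\Zp$. Among its uncountably many values there, choose $\lambda$ transcendental over the field generated by the coefficients of $u_s$, $h_s$ and $P$. Then $(u_s,h_s+\lambda P)$ is generic, since an algebraic relation would persist at $\lambda=0$. Also $\lambda$ is not a critical value, so $h_s(x,1/x)+\lambda P(x)$ has a simple zero in $\Zp^\times$.

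For large $\nu$, put $g=qu_s+p^\nu(h_s+\lambda P_\nu)$. It lies in $\mathcal G$ by ($*$), and it satisfies $\psi$. By Hensel's lemma it does not satisfy $\theta$. This proves the claim.

\medskip
The family $F$ will consist of polynomials $g^{(0)},g^{(1)},\ldots\in\mathcal G$ and their partial derivatives, with one symbol for each pair $(e,I)$ naming $\partial^Ig^{(e)}$. Such a family is effective whatever the polynomials are. We choose them, non-effectively, by treating each algorithm in turn.

At each step, take $e$ greater than all indices already treated and such that all polynomials already chosen have size $e$. If the algorithm does not return an existential sentence on input $\theta(g^{(e)})$, go to the next step. If it returns $\psi$, set $g^{(i)}=0$ for every untreated $i\ne e$ that is less than $e$ or occurs in $\psi$. Then choose $g^{(e)}\in\mathcal G$ by the claim. Any $g^{(i)}$ left undefined at the end is $0$. Every algorithm thus fails on some sentence.

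It remains to compute a bound for an $\LFt$-term $t$. Let $e$ be the largest index occurring in $t$. By construction, all but at most one of $g^{(0)},\dots,g^{(e)}$ have size $e$. For each $i\le e$, replace the $g^{(l)}$ with $l\ne i$ by polynomials of size $e$ whose coefficients are new variables added to $X$. This gives a $g$-term $G_{j(i)}$, with $j(i)$ computable. For at least one $i$, the term $t$ is a specialization of $(G_{j(i)})_{g^{(i)}}$. Since $g^{(i)}\in\mathcal G$, the computable integer $\max_{i\le e}d_{j(i)}$ bounds $t$. It is therefore an extended Weierstrass bound.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AK} J. Ax and S. Kochen, Diophantine problems over local fields II, \emph{Amer. J. Math.} 87 (1965), 631--648.
\bibitem{BGR} S. Bosch, U. G\"untzer and R. Remmert, \emph{Non-Archimedean Analysis}, Springer, 1984.
\bibitem{CL} R. Cluckers and L. Lipshitz, Fields with analytic structure, \emph{J. Eur. Math. Soc.} 13 (2011), 1147--1223.
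\bibitem{DD} J. Denef and L. van den Dries, $p$-adic and real subanalytic sets, \emph{Ann. of Math.} 128 (1988), 79--138.
\bibitem{vdD84} L. van den Dries, Algebraic theories with definable Skolem functions, \emph{J. Symbolic Logic} 49 (1984), 625--629.
\bibitem{vdD88} L. van den Dries, On the elementary theory of restricted elementary functions, \emph{J. Symbolic Logic} 53 (1988), 796--808.
\bibitem{LR} L. Lipshitz and Z. Robinson, Model completeness and subanalytic sets, \emph{Ast\'erisque} 264 (2000), 109--126.
\bibitem{Mac} A. Macintyre, On definable subsets of $p$-adic fields, \emph{J. Symbolic Logic} 41 (1976), 605--610.
\bibitem{MW} A. Macintyre and A. Wilkie, On the decidability of the real exponential field, in \emph{Kreiseliana}, A K Peters, 1996, 441--467.
\bibitem{Mar} N. Mariaule, Effective model-completeness for $p$-adic analytic structures, arXiv:1408.0610.
\end{thebibliography}

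\end{document}
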